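\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Mg}{\mathsf{M}_g}
\newcommand{\Ag}{\mathsf{A}_g}
\newcommand{\Tg}{\mathsf{T}_g}
\newcommand{\tM}{\widetilde{\mathsf{M}}_g}
\newcommand{\sigg}{\mathfrak{S}_g}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\Sym}{\mathrm{Sym}_g}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Totally geodesic subvarieties and triple systems]
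{Totally geodesic subvarieties of the Torelli locus and Jordan triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Ghigi, Pirola and Torelli showed that for $g\geq 4$ a totally
  geodesic subvariety of $\Ag$ generically contained in the Torelli
  locus has dimension at most $(7g-2)/3$. We give a short proof, by
  linear algebra in a single tangent space. It yields the stronger
  bound $2g-2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $j:\Mg\to\Ag$ be the period map, which sends a smooth complex
projective curve of genus $g$ to its principally polarized Jacobian,
and let $\Tg:=\overline{j(\Mg)}\subset \Ag$ be the \emph{Torelli
  locus}. The variety $\Ag$ is a quotient of the Siegel space $\sigg$,
which is Hermitian symmetric. An irreducible algebraic subvariety
$Y\subset\Ag$ is called \emph{totally geodesic} if some totally
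geodesic submanifold of $\sigg$ (necessarily a complex one) projects
onto it. It is \emph{generically contained} in $\Tg$ if it lies in
$\Tg$ and meets the open subset $j(\Mg)$ of $\Tg$. Such subvarieties
are believed to be rare. Much of the interest in them comes from the
Coleman--Oort conjecture, which says that in high genus no Shimura
subvariety of positive dimension is among them, see \cite{MO}.

The known bounds for $\dim Y$ valid for all $g\geq 4$ rest on the
formula of Colombo, Pirola and Tortora \cite{CPT} for the second
fundamental form of $j$. Colombo, Frediani and Ghigi \cite{CFG} applied
it to quadrics of rank $4$ and obtained an estimate involving the
gonality, which implies $\dim Y\leq 5(g-1)/2$. Ghigi, Pirola and
Torelli \cite{GPT} proved that $\dim Y\leq (7g-2)/3$ by combining that
estimate with the Fujita decomposition along geodesics, Massey
products, a Castelnuovo--de Franchis theorem and the Clifford index.
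Later Frediani and Pirola \cite{FP} analysed the second fundamental
form on a whole family of quadrics attached to a pencil of minimal
degree. They found that $\dim Y\leq 2g-1$ for $g$ even and
$\dim Y\leq 2g$ for $g$ odd.

The purpose of this note is to give an elementary proof of a statement
that implies these three bounds.

\begin{theorem}\label{main}
  For $g\geq 4$, every totally geodesic subvariety $Y\subset\Ag$
  generically contained in $\Tg$ satisfies $\dim Y\leq 2g-2$. In
  particular $\dim Y\leq (7g-2)/3$.
\end{theorem}

The proof uses neither the second fundamental form nor special linear
series. It compares two classical facts at one point of $Y$. The
tangent space $W$ of a totally geodesic complex submanifold of $\sigg$
is a space of symmetric matrices closed under
$(A,B)\mapsto A\bar BA$. The image $T$ of the differential of $j$ is
spanned by the rank one matrices given by the points of the canonical
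curve. Suppose that $W$ has codimension $c\leq g-2$ in $T$. The matrices
given by $c+2$ general points can be diagonalized simultaneously, and
their span meets $W$ in a pencil. The closure property forces the $c+2$
distinct eigenvalues of this pencil to satisfy one quadratic equation.
So $c=0$, a case that is easily excluded.

Some of the ingredients have appeared before. Producing elements of low
rank in a subspace of small codimension by intersecting it with secant
spaces is a device of \cite[\S 3]{MNP} and \cite[Prop.~4.1]{GPT}. The
description of Hermitian symmetric spaces by Jordan triple systems is
classical, see \cite{Loos,Satake}. So is the link between Jordan
structures and closure under inversion, see \cite{Jensen,BES};
Lemma~\ref{inverse} is a standard instance of it. Lie triple systems
and the Lie bracket are considered in connection with the Torelli map
in \cite{Ghigi,GT}. The step that we believe to be new is
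Lemma~\ref{key}.

The note is organized as follows. In \S\ref{sec:prel} we set up the two
classical facts. In \S\ref{sec:lemma} we estimate the codimension of
$W$ in $T$. In \S\ref{sec:proof} we deduce Theorem~\ref{main}, together
with an analogue for the hyperelliptic locus.

For global approaches to related questions see \cite{Hain,dJZ,LZ}, and
the recent preprint \cite{Chen}, which announces a proof of the
Coleman--Oort conjecture for $g\geq 1000$. None of these results is
used here.

\section{Preliminaries on Siegel space and the period map}
\label{sec:prel}

We write $\Sym$ for the vector space of complex symmetric $g\times g$
matrices. Vectors are columns and a bar denotes entrywise conjugation.
For a subset $X\subset\bC^g$ we set
\[
  T(X):=\operatorname{span}_{\bC}\{xx^t : x\in X\}\subset\Sym .
\]

\begin{say}\label{siegel}
  The Siegel space $\sigg=\{\tau\in\Sym:\Imm\tau>0\}$ is open in
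  $\Sym$, so each of its tangent spaces is identified with $\Sym$. The
  group $\Sp(2g,\bR)$ acts on it by the holomorphic isometries
  $\tau\mapsto(\alpha\tau+\beta)(\gamma\tau+\delta)^{-1}$, and
  $\Ag=\Sp(2g,\bZ)\backslash\sigg$. In the Cartan decomposition
  $\mathfrak{sp}(2g,\bR)=\mathfrak k\oplus\mathfrak p$ at the point
  $iI$, the space $\mathfrak p$ consists of the matrices
  \[
    u_A:=\begin{pmatrix} a& b\\ b&-a\end{pmatrix},\qquad
    A=a-ib\in\Sym,\quad a,b \text{ real}.
  \]
  Differentiating the action, one sees that $u_A$ corresponds to the
  tangent vector $2b+2ia=2iA$.

  The tangent spaces of a totally geodesic submanifold are preserved by
  the curvature tensor, which on $\mathfrak p$ is
  $R(u,v)w=-[[u,v],w]$. Hence the tangent space at $iI$ of such a
  submanifold, seen inside $\mathfrak p$, is closed under
  $(u,v,w)\mapsto[[u,v],w]$. See \cite[Ch.~IV, Thms.~4.2 and 7.2]{Hel}.
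\end{say}

\begin{definition}
  A complex subspace $W\subset\Sym$ is a \emph{(Jordan) triple system}
  if $A\bar BA\in W$ for all $A,B\in W$.
\end{definition}

\begin{lemma}\label{tangent}
  Let $Z\subset\sigg$ be a totally geodesic complex submanifold, not
  necessarily closed. Let $\tau\in Z$ and $M:=(\Imm\tau)^{-1/2}$. Then
  $W:=M(T_\tau Z)M^t$ is a triple system.
\end{lemma}

\begin{proof}
  The map $\sigma\mapsto M(\sigma-\Ree\tau)M^t$ comes from an element
  of $\Sp(2g,\bR)$. It sends $\tau$ to $iI$ and $T_\tau Z$ to $W$.
  Since $2iW=W$, it follows from \ref{siegel} that $\{u_A:A\in W\}$ is
  closed under the double bracket. Identify $(p,q)\in\bR^{2g}$ with
  $v=p-iq\in\bC^g$. Then $u_A$ is the map $v\mapsto A\bar v$, so
  $[[u_A,u_B],u_A]=2u_Au_Bu_A-u_Bu_A^2-u_A^2u_B$ equals $u_F$ with
  \[
    F=2A\bar BA-B\bar AA-A\bar AB .
  \]
  Thus $F\in W$ whenever $A,B\in W$. Replacing $A$ by $iA$ changes the
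  sign of the first term and leaves the other two unchanged.
  Subtracting we get $4A\bar BA\in W$.
\end{proof}

\begin{say}\label{period}
  Let $\tM$ be the Torelli space, i.e.\ the complex manifold of
  dimension $3g-3$ that parametrizes smooth curves $C$ of genus
  $g\geq 2$ with a symplectic basis of $H_1(C,\bZ)$. The period matrix
  defines a holomorphic map $\tj:\tM\to\sigg$, whose image is the
  preimage of $j(\Mg)$ in $\sigg$.

  Fix $m\in\tM$, with underlying curve $C$ and normalized basis
  $\omega_1,\dots,\omega_g$ of $H^0(C,K_C)$. Let $X_m\subset\bC^g$ be
  the affine cone over the image of the canonical map
  $(\omega_1:\dots:\omega_g)$. It is an irreducible variety and it
  spans $\bC^g$. Identify $\Sym$ with its dual by the pairing
  $\tr(QA)$. Up to a non-zero constant, the transpose of $d\tj_m$ is
  the multiplication map
  \[
    \Sym\longrightarrow H^0(C,2K_C),\qquad
    Q=(q_{kl})\longmapsto\sum_{k,l} q_{kl}\,\omega_k\omega_l ,
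  \]
  see \cite[Ch.~XI, \S 8]{ACG} or \cite[Ch.~10]{Voisin}. So $Q$
  annihilates the image of $d\tj_m$ if and only if
  $x^tQx=\tr(Qxx^t)$ vanishes for all $x\in X_m$. Therefore, whether or
  not $C$ is hyperelliptic,
  \begin{equation}\label{image}
    \im d\tj_m=T(X_m),\qquad\text{and so}\qquad \dim T(X_m)\leq 3g-3 .
  \end{equation}
\end{say}

\section{A lemma on triple systems}\label{sec:lemma}

We first check that a triple system contains a generalized inverse of
each of its elements.

\begin{lemma}\label{inverse}
  If $W$ is a triple system and $A\in W$, there is $G\in W$ such that
  $A\bar GA=A$.
\end{lemma}

\begin{proof}
  Since $A$ is symmetric, $H:=A\bar A=A\bar A^t$ is Hermitian and has
  the same image as $A$. The identity $H^{k+1}A=A\,\overline{H^kA}\,A$
  shows by induction that $H^kA\in W$ for all $k\geq 0$. Choose a real
  polynomial $f$ with $f(\mu)=1/\mu$ for every non-zero eigenvalue
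  $\mu$ of $H$, and set $G:=f(H)A\in W$. As $Hf(H)$ is the identity on
  the image of $H$, we get $A\bar GA=Hf(H)A=A$.
\end{proof}

\begin{lemma}\label{key}
  Let $X\subset\bC^g$ be an irreducible algebraic variety that spans
  $\bC^g$, and assume that $T:=T(X)$ is a proper subspace of $\Sym$.
  Then every triple system $W\subset T$ satisfies
  \[
    \dim W\leq\dim T-(g-1).
  \]
\end{lemma}

\begin{proof}
  Set $c:=\dim T/W$ and $n:=c+2$, and suppose by contradiction that
  $n\leq g$. Choose $x_1,\dots,x_n\in X$ such that
  \begin{itemize}
  \item[(a)] $x_1,\dots,x_n$ are linearly independent;
  \item[(b)] any $c$ of the $n$ matrices $x_kx_k^t$ project to a basis
    of $T/W$.
  \end{itemize}
  These are finitely many Zariski open conditions on $X^n$. Each of
  them is non-empty, because $X$ spans $\bC^g$ and the matrices $xx^t$
  span $T$. Since $X^n$ is irreducible, they can be satisfied
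  simultaneously.

  Let $P$ be the $g\times n$ matrix with columns $x_1,\dots,x_n$. For
  $D=\diag(d_1,\dots,d_n)$ we have $PDP^t=\sum_k d_kx_kx_k^t\in T$. Set
  \[
    L:=\{D \text{ diagonal} : PDP^t\in W\}.
  \]
  By (b), $\dim L=2$ and an element of $L$ with two zero diagonal
  entries is zero. Hence
  \begin{equation}\label{iso}
    L\longrightarrow\bC^2,\quad D\longmapsto(d_k,d_l),\quad
    \text{is an isomorphism for all }k\neq l .
  \end{equation}
  In particular no $d_k$ vanishes identically on $L$, so we can fix an
  invertible $D\in L$. Complete it to a basis of $L$ with
  $E=\diag(e_1,\dots,e_n)$. By \eqref{iso} the $n$ numbers
  $\lambda_k:=e_k/d_k$ are distinct.

  The matrices $A:=PDP^t$ and $B:=PEP^t$ lie in $W$. By
  Lemma~\ref{inverse} there is $G\in W$ with $A\bar GA=A$, that is
  \[
    PD\,(P^t\bar GP)\,DP^t=PDP^t .
  \]
  By (a) the matrix $P$ has a left inverse, so $P^t\bar GP=D^{-1}$.
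  Therefore
  \[
    P\,(ED^{-1}E)\,P^t=B\bar GB\in W .
  \]
  This means that $ED^{-1}E\in L$, say $ED^{-1}E=\alpha D+\beta E$ with
  $\alpha,\beta\in\bC$. Dividing the $k$-th diagonal entry by $d_k$ we
  find
  \[
    \lambda_k^2=\alpha+\beta\lambda_k,\qquad k=1,\dots,n .
  \]
  A quadratic equation has at most two roots. So $n=2$, i.e.\ $W=T$.

  It remains to exclude this case. Let $y_1,\dots,y_g\in X$ be a basis
  of $\bC^g$. Since $X$ is irreducible and spans $\bC^g$, it is not
  contained in a finite union of linear hyperplanes. So there is
  $z\in X$ with $y_k^t\bar z\neq 0$ for all $k$. Any $v\in\bC^g$ can
  then be written as $v=\sum_k s_k(y_k^t\bar z)y_k=S\bar z$, where
  $S:=\sum_k s_ky_ky_k^t$. Both $S$ and $zz^t$ lie in $T=W$, hence
  \[
    vv^t=S\,\overline{zz^t}\,S\in W .
  \]
  The matrices $vv^t$ span $\Sym$, so $T=\Sym$, against the hypothesis.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

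\begin{proof}[Proof of Theorem \ref{main}]
  Let $\widetilde Y\subset\sigg$ be a totally geodesic complex
  submanifold that projects onto $Y$. Since $Y\cap j(\Mg)$ is open in
  $Y$ and non-empty, some non-empty open subset
  $Z\subset\widetilde Y$ is contained in $\tj(\tM)$. We have
  $\dim Z=\dim Y$. The locally closed analytic set $\tj^{-1}(Z)$ is a
  countable union of complex manifolds and it maps onto $Z$. By Sard's
  theorem, the map from one of these manifolds to $Z$ is a submersion
  at some point $m$. Set $\tau:=\tj(m)$. Then \eqref{image} gives
  \[
    T_\tau Z\subset\im d\tj_m=T(X_m).
  \]

  Now set $M:=(\Imm\tau)^{-1/2}$, $W:=M(T_\tau Z)M^t$ and $X:=MX_m$.
  The variety $X$ is irreducible and spans $\bC^g$. By
  Lemma~\ref{tangent} the space $W$ is a triple system, and it is
  contained in $M\,T(X_m)M^t=T(X)$. Since $g\geq4$,
  \[
    \dim T(X)\leq 3g-3<\frac{g(g+1)}{2}=\dim\Sym .
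  \]
  So Lemma~\ref{key} applies and yields
  \[
    \dim Y=\dim W\leq(3g-3)-(g-1)=2g-2<\frac{7g-2}{3}. \qedhere
  \]
\end{proof}

\begin{say}
  The argument is local: it applies to any germ $Z$ of totally geodesic
  complex submanifold of $\sigg$ contained in $\tj(\tM)$, algebraic or
  not. Suppose moreover that all the points of $Z$ are period matrices
  of hyperelliptic curves. Then $X_m$ is the cone over a rational
  normal curve of degree $g-1$, so $\dim T(X)=2g-1$. This is less than
  $\dim\Sym$ as soon as $g\geq 3$, and Lemma~\ref{key} gives
  $\dim Z\leq g$. The bound in \cite{FP} for this situation is $g+1$ in
  general, and $3$ for $g=3$.
\end{say}

\end{document}
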